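\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[High frequency eigenvalues without a root search]{High frequency eigenvalues of Lipschitz domains without a root search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
One Hermitian matrix pencil, formed from boundary data at a single wavenumber $k$, is shown to approximate every Laplace eigenfrequency in a window of fixed width about $k$. The error is of any prescribed order, uniformly in $k$, and no eigenvalue is spurious or missed. The domain need not be smooth or star-shaped, and the boundary condition may be Dirichlet, Neumann or Robin.

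\vspace{4pt}\noindent\emph{Keywords:} Eigenvalue problem, high frequency, scaling method, Dirichlet-to-Neumann map, harmonic Ritz values.

\vspace{4pt}\noindent\emph{2020 Mathematics Subject Classification:} 65N25, 35P15, 47A75.
\end{abstract}
\maketitle

\section{Introduction}
We describe a boundary method for the high eigenvalues of the Laplacian on a bounded Lipschitz domain in $\mathbb{R}^d$. Its input is the first $2p$ derivatives of the Dirichlet-to-Neumann map, or of its Robin analogue, at one wavenumber $k$. Its output, from one Hermitian eigenvalue problem, is every eigenfrequency in a window about $k$ whose width does not depend on $k$. An eigenfrequency at distance $\eps$ from $k$ is found with error at most $C\eps^{2p+1}$, where $C$ is explicit and independent of $k$. The matrices have order $O(pk^{d-1})$ for piecewise $C^{1,\alpha}$ boundaries and $O(pk^{d-1}\log k)$ in general. To our knowledge, a guarantee of this kind was previously available only for the Dirichlet problem on smooth star-shaped domains.

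Discretising the volume gives a linear eigenvalue problem with at least $k^d$ unknowns. Boundary methods need only about $k^{d-1}$, but they are nonlinear in $k$, and each eigenvalue usually costs a separate root search; see for example \cite{BT,BHT,ZB}. Barnett and Hassell \cite[Section 1]{BH} formulate the problem of combining the two advantages. For the Dirichlet problem on star-shaped domains this is achieved in practice by the \emph{scaling method} of Vergini and Saraceno \cite{VS}, which has been used for many large computations in quantum chaos; see for example \cite{Ba}. The rigorous solution in that case is the Neumann-to-Dirichlet method of \cite{BH}, whose error on smooth strictly star-shaped domains is at most $C(\eps^2/k+\eps^3)$. A refinement in \cite{BH} was observed to give errors $O(\eps^5)$ for eigenfrequencies and $O(\eps^3)$ for eigenfunctions. The corresponding proofs require $d=2$ and an unproved assumption of spectral non-concentration, and the eigenfunction bound loses a factor of $k$. Both methods rest on Rellich's identity for Dirichlet eigenfunctions, and on the positivity of its weight $x\cdot n$. The other linearisations \cite{KA,TS,VPR} are, as Zhao and Barnett \cite[Section 1]{ZB} point out, either confined to moderate frequencies or heuristic. Contour integral \cite{Be} and rational Krylov methods are now applied to general domains, see the recent account \cite{OL}, but we know of no error bounds for them that are uniform in $k$. For the Neumann problem, the sharp high frequency bounds of \cite{BHT} concern smooth domains and one eigenvalue at a time.

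The linear algebra in our method is classical. We use the harmonic Ritz values \cite{Le,PPV} of a block shift-and-invert Krylov space \cite{ER}, or equivalently a matrix Pad\'e approximant \cite{FF}. Related expansions of Schur complements appear in \cite{BS,Ka}. The usual convergence theory \cite{Sa} involves eigenvalue gaps and the angle between the starting block and the eigenvectors, and neither is known in advance. Our contribution is to show that a starting block of Helmholtz solutions, with explicit boundary data, gives a rate that depends only on the size of the domain.

Section 2 treats an abstract self-adjoint operator and reduces the error analysis to one inequality. In Section 3 we verify this inequality for the space of all Helmholtz solutions, on any bounded open set, and show that the order $2p+1$ is exact. Section 4 contains the main result, Theorem \ref{main}, in which the starting block is finite-dimensional and the matrices may be inexact. Section 5 describes the procedure and gives two examples.

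\section{Ritz values of the resolvent}

In this section $A$ is a self-adjoint operator with compact resolvent on a Hilbert space $\cH$, $E\in\mathbb{R}\setminus\sigma(A)$, $\gamma>0$, and $p\ge1$ is an integer. We write
\[
T=A-E\quad\text{and}\quad B=T^{-1}.
\]
The eigenvalues of $A$, counted with multiplicity, are labelled outwards from $E$:
\[
\dots\le\lambda_2^-\le\lambda_1^-<E<\lambda_1^+\le\lambda_2^+\le\dots,\qquad t_j^\pm:=|\lambda_j^\pm-E|.
\]
For a closed subspace $\cL$, let $\cL_p$ be the closure of $\cL+B\cL+\dots+B^{p-1}\cL$, and let $P$ be the orthogonal projection onto $\cL_p$. If $\mu_j^\pm$ is the $j$th largest positive eigenvalue of $\pm PB|_{\cL_p}$, we set
\[
\hat t_j^\pm:=1/\mu_j^\pm\quad\text{and}\quad\hat\lambda_j^\pm:=E\pm\hat t_j^\pm.
\]
When the eigenvalue in question does not exist, $t_j^\pm$ or $\hat t_j^\pm$ is understood to be $\infty$. Replacing $(A,E)$ by $(-A,-E)$ exchanges the signs. We therefore omit the superscript: statements hold for either sign, and proofs are written for $+$.

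\begin{definition}\label{adm}
The subspace $\cL$ is \emph{$\gamma$-admissible} if $\gamma\|Bf\|\le\|f\|$ for all $f\perp\cL$.
\end{definition}

\begin{remark}\label{dimrem}
Admissibility implies that no non-zero vector in the spectral subspace of $(E-\gamma,E+\gamma)$ is orthogonal to $\cL$. Hence $\dim\cL$ is at least the number of eigenvalues in that interval. The principle that an auxiliary space need only detect an eigenspace in this way, without approximating it, is used in \cite{Sa} and \cite[Remark 4.4]{St}.
\end{remark}

\begin{lemma}\label{iter}
Let $\cL$ be $\gamma$-admissible and $f\perp\cL_p$. Then $B^mf\perp\cL$ for $0\le m<p$, and $\|(\gamma B)^mf\|\le\|f\|$ for $0\le m\le p$.
\end{lemma}
\begin{proof}
For $v\in\cL$ and $m<p$ we have $\langle B^mf,v\rangle=\langle f,B^mv\rangle=0$. Now apply Definition \ref{adm} to $f,Bf,\dots,B^{p-1}f$ in turn.
\end{proof}

Let $\cE_j$ be the span of orthonormal eigenvectors for $\lambda_1,\dots,\lambda_j$. The next lemma is the reason why neither $\|B\|$ nor the spacing of the eigenvalues enters our estimates.

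\begin{lemma}\label{key}
Let $\theta=t_j/\gamma<\infty$, $\kappa\ge1$ and $x\in\cE_j$. Suppose that $z\in\cH$ satisfies
\[
a:=\langle z,x\rangle\ge\|z\|^2\quad\text{and}\quad\|(\gamma B)^mz\|\le\kappa a^{1/2}\quad\text{for }m=1\text{ and }m=p.
\]
Then $a\le\kappa^2\theta^{2p}\|x\|^2$, and $y=x-z$ satisfies
\[
t_j\langle By,y\rangle-\|y\|^2\ge-\big(1+\kappa\theta+\tfrac14\kappa^2\theta^{2p}\big)a.
\]
\end{lemma}
\begin{proof}
Set $S=t_jB$. Then $\cE_j$ is invariant under $S$, we have $S\ge1$ on $\cE_j$, and $\|S^mz\|\le\kappa\theta^ma^{1/2}$ for $m=1,p$. The first assertion follows from
\[
a=\langle S^pz,S^{-p}x\rangle\le\kappa\theta^pa^{1/2}\|x\|.
\]
Let $q=\langle(S-1)x,x\rangle\ge0$. Since $(s-1)s^{-2p}\le1/4$ for $s\ge1$, we have $\|S^{-p}(S-1)x\|^2\le q/4$. Therefore
\[
2|\langle(S-1)x,z\rangle|=2|\langle S^{-p}(S-1)x,S^pz\rangle|\le q^{1/2}\kappa\theta^pa^{1/2}\le q+\tfrac14\kappa^2\theta^{2p}a.
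\]
Also $\langle(S-1)z,z\rangle\ge-(1+\kappa\theta)a$. Insert these bounds into
\[
\langle(S-1)y,y\rangle=q-2\re\langle(S-1)x,z\rangle+\langle(S-1)z,z\rangle.\qedhere
\]
\end{proof}

\begin{theorem}\label{values}
Let $\cL$ be $\gamma$-admissible. Then $t_j\le\hat t_j$ for every $j$, and
\begin{equation}\label{est}
\hat t_j-t_j\le5t_j(t_j/\gamma)^{2p}\quad\text{whenever}\quad t_j\le\gamma/2.
\end{equation}
In particular, a computed value $\hat t_j\le\gamma/2$ gives the enclosure
\begin{equation}\label{encl}
\frac{\hat t_j}{1+5(\hat t_j/\gamma)^{2p}}\le t_j\le\hat t_j.
\end{equation}
\end{theorem}
\begin{proof}
The inequality $t_j\le\hat t_j$ is the min-max principle for the compact operator $B$. Let $\theta=t_j/\gamma\le1/2$ and $s=\theta^{2p}\le1/4$. For $x\in\cE_j$ put $y=Px$ and $z=x-y$. By Lemma \ref{iter}, Lemma \ref{key} applies with $\kappa=1$ and $a=\|z\|^2$. Thus
\[
\|y\|^2=\|x\|^2-a\ge\tfrac34\|x\|^2,\qquad a\le\tfrac43s\|y\|^2,
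\]
and
\[
t_j\langle By,y\rangle\ge\|y\|^2-\tfrac{25}{16}a\ge\big(1-\tfrac{25}{12}s\big)\|y\|^2\ge\frac{\|y\|^2}{1+5s}.
\]
The space $P\cE_j\subset\cL_p$ has dimension $j$, so min-max gives \eqref{est}. Finally, \eqref{encl} follows from \eqref{est} and $t_j\le\hat t_j$.
\end{proof}

\begin{corollary}\label{freq}
Let $E=k^2$ and $\gamma=k/\ell$, where $k>0$ and $k\ell\ge2$, and let $\cL$ be $\gamma$-admissible. If $\lambda_j=k_j^2$ with $k_j>0$ and $\eps:=|k_j-k|\le1/(6\ell)$, then $\hat k_j:=\hat\lambda_j^{1/2}$ satisfies
\[
|\hat k_j-k_j|\le6\eps(3\ell\eps)^{2p}.
\]
\end{corollary}
\begin{proof}
Since $\eps\le k/12$, we have $t_j=\eps(k+k_j)\le\frac{25}{12}k\eps$. So $\theta=t_j/\gamma\le\frac{25}{12}\ell\eps\le\frac{25}{72}$. By \eqref{est}, $\hat t_j\le\frac53t_j\le\frac3{10}k^2$, and hence $\hat k_j\ge\frac56k$ for either sign. Then
\[
|\hat k_j-k_j|=\frac{\hat t_j-t_j}{\hat k_j+k_j}\le\frac{5\eps(k+k_j)\theta^{2p}}{\frac56(k+k_j)}=6\eps\theta^{2p}.\qedhere
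\]
\end{proof}

\begin{theorem}\label{vectors}
Let $\cL$ be $\gamma$-admissible. Let $y\in\cL_p$ be a unit vector with $PBy=\mu y$, where $\hat t:=1/|\mu|\le\gamma/2$. Set
\[
\theta=\hat t/\gamma,\qquad\hat\lambda=E+1/\mu,\qquad u=By/\mu.
\]
Then $u\in\Dom(A)$, $\|u\|\ge1$ and $\|(A-\hat\lambda)u\|\le2\hat t\theta^p$. If $g>0$ and $\Pi$ is the spectral projection of $A$ for $(\hat\lambda-g,\hat\lambda+g)$, then
\begin{equation}\label{vecest}
\|u-\Pi u\|\le2(p+1)\theta^{p+1}+6(\hat t/g)\theta^{2p}.
\end{equation}
\end{theorem}
\begin{proof}
Set $S=B/\mu$. Then $u=Sy=y+r$ with $r\perp\cL_p$, so $\|u\|\ge1$. Lemma \ref{iter} gives $\|S^mr\|\le\theta^m\|r\|$ for $m\le p$. By induction, $S^py=y+\sum_{m<p}S^mr$. Taking the inner product with $r$,
\[
\sum_{m=0}^{p-1}\langle S^mr,r\rangle=\langle y,S^pr\rangle\le\theta^p\|r\|.
\]
Group the terms $m=2i$ and $m=2i+1$. The vector $w=S^ir$ is orthogonal to $\cL$, so the group is $\|w\|^2+\langle Sw,w\rangle\ge\frac12\|w\|^2$. An unpaired last term equals $\|w\|^2$. The sum is thus at least $\frac12\|r\|^2$, and $\|r\|\le2\theta^p$. The residual bound follows because $(A-\hat\lambda)u=-r/\mu$.

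Now let $\lambda\in\sigma(A)$ with $|\lambda-\hat\lambda|\ge g$. The corresponding eigenvalue of $S$ has modulus $s=\hat t/|\lambda-E|$. If $s\le p/(p+1)$, then $|\lambda-\hat\lambda|\ge|\lambda-E|/(p+1)$. Otherwise $3s^p\ge1$. In both cases
\[
\hat t/|\lambda-\hat\lambda|\le(p+1)s+3(\hat t/g)s^p.
\]
Expanding $(A-\hat\lambda)u=-r/\mu$ in eigenvectors, we obtain
\[
\|u-\Pi u\|\le(p+1)\|Sr\|+3(\hat t/g)\|S^pr\|,
\]
which gives \eqref{vecest}.
\end{proof}

Suppose next that $\cL$ is the range of a linear map $G:\mathbb{C}^N\to\cH$. Define the moments and the block Hankel matrices
\begin{equation}\label{hankel}
M_n=G^*(\gamma B)^nG,\qquad H_0=\big[M_{i+l}\big]_{i,l=0}^{p-1},\qquad H_1=\big[M_{i+l+1}\big]_{i,l=0}^{p-1}.
\end{equation}
The map $Jc=\sum_{i<p}(\gamma B)^iGc_i$ takes $(\mathbb{C}^N)^p$ onto $\cL_p$, and
\[
H_0=J^*J,\qquad H_1=\gamma J^*BJ.
\]
Consequently, the numbers $\hat\lambda_j^\pm$ are $E+\gamma/\nu$, where $\nu$ runs through the non-zero eigenvalues of
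\begin{equation}\label{pencil}
H_1c=\nu H_0c,\qquad c\perp\ker H_0.
\end{equation}
The corresponding Ritz vectors are $Jc$. With a small shift, this pencil tolerates errors in the moments.

\begin{theorem}\label{inexact}
Suppose that, for some $D>0$,
\begin{equation}\label{obs}
\gamma\|Bf\|\le\|f\|+D\|G^*f\|\quad\forall f\in\cH.
\end{equation}
Let $\tilde H_0,\tilde H_1$ be Hermitian, with $\|\tilde H_i-H_i\|\le\eta$ and $0<\eta\le(4pD^2)^{-1}$. Let $\nu_j^\pm$ be the $j$th largest positive eigenvalue of
\begin{equation}\label{shifted}
(\pm\tilde H_1-\eta I)c=\nu(\tilde H_0+2\eta I)c,
\end{equation}
and set $\tilde t_j^\pm=\gamma/\nu_j^\pm$, or $\infty$ if there is none. Then $t_j\le\tilde t_j$ for every $j$, and
\[
\tilde t_j-t_j\le10t_j(t_j/\gamma)^{2p}\quad\text{whenever}\quad t_j\le\gamma/4.
\]
\end{theorem}
\begin{proof}
Let $h_1$ and $h_0$ be the quadratic forms on the left and right of \eqref{shifted}. With $y=Jc$,
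\begin{gather}
\gamma\langle By,y\rangle-2\eta\|c\|^2\le h_1(c)\le\gamma\langle By,y\rangle,\label{h1}\\
\|y\|^2+\eta\|c\|^2\le h_0(c)\le\|y\|^2+3\eta\|c\|^2.\label{h0}
\end{gather}
If $\nu_j$ exists, then $h_1\ge\nu_jh_0$ on a subspace of dimension $j$. On this subspace $J$ is injective and $\gamma\langle By,y\rangle\ge\nu_j\|y\|^2$. Hence $t_j\le\tilde t_j$.

For the upper bound, put $\omega=(pD^2)^{-1}\ge4\eta$. Iterating \eqref{obs} gives, for $m\le p$,
\[
\|(\gamma B)^mf\|\le\|f\|+D\sum_{i<p}\|G^*(\gamma B)^if\|\le\|f\|+\omega^{-1/2}\|J^*f\|.
\]
For $x\in\cE_j$ define
\[
z=\omega(JJ^*+\omega)^{-1}x,\qquad c=\omega^{-1}J^*z,\qquad y=Jc=x-z.
\]
Then $a=\langle z,x\rangle=\|z\|^2+\omega\|c\|^2$, and
\[
\|(\gamma B)^mz\|\le\|z\|+\omega^{1/2}\|c\|\le(2a)^{1/2}.
\]
So Lemma \ref{key} applies with $\kappa=\sqrt2$. Let $\theta=t_j/\gamma\le1/4$ and $s=\theta^{2p}\le1/16$. We find that
\[
a\le2s\|x\|^2,\qquad\|y\|^2\ge\|x\|^2-2a\ge\tfrac34\|x\|^2,\qquad a\le\tfrac83s\,h_0(c).
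\]
In particular, the linear map $x\mapsto c$ is injective. By \eqref{h1}, \eqref{h0} and $\eta\|c\|^2\le a/4$,
\begin{align*}
\theta h_1(c)-h_0(c)&\ge t_j\langle By,y\rangle-\|y\|^2-\tfrac72\eta\|c\|^2\\
&\ge-\big(1+\tfrac{\sqrt2}4+\tfrac1{32}+\tfrac78\big)a\ge-6.1\,s\,h_0(c).
\end{align*}
By min-max, $\theta\nu_j\ge1-6.1s\ge(1+10s)^{-1}$.
\end{proof}

\section{Helmholtz solutions}

Let $\Omega$ be an open subset of the ball $\{|x|\le R\}$ in $\mathbb{R}^d$, and $\cH=L^2(\Omega)$. Let $A$ be any self-adjoint extension, with compact resolvent, of $-\Delta$ on $C_c^\infty(\Omega)$. This includes the Dirichlet Laplacian on every such set, and Neumann, Robin and mixed conditions on Lipschitz domains. We take $E=k^2\notin\sigma(A)$ with $k>0$, and write
\[
\cK_p=\{v\in L^2(\Omega):(\Delta+k^2)^pv=0\text{ in }\Omega\}.
\]
This is the orthogonal complement of $T^pC_c^\infty(\Omega)$. Since $B\cK_m\subset\cK_{m+1}$, the inclusion $\cL\subset\cK_1$ implies $\cL_p\subset\cK_p$.

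The following inequality comes from the classical multiplier of Morawetz and Ludwig \cite{ML}. We apply it only to compactly supported functions, so the sign of $x\cdot n$ plays no part.

\begin{lemma}\label{mor}
$k\|u\|\le R\|(\Delta+k^2)u\|$ for all $u\in C_c^\infty(\Omega)$.
\end{lemma}
\begin{proof}
Integration by parts gives
\[
\re\langle u,x\cdot\nabla u\rangle=-\tfrac d2\|u\|^2,\qquad\re\langle-\Delta u,x\cdot\nabla u\rangle=\big(1-\tfrac d2\big)\|\nabla u\|^2.
\]
Hence $Zu=x\cdot\nabla u+\frac{d-1}2u$ satisfies
\[
\|Zu\|^2=\|x\cdot\nabla u\|^2-\tfrac{d^2-1}4\|u\|^2\le R^2\|\nabla u\|^2
\]
and
\[
k\|u\|\|\nabla u\|\le\tfrac12\big(\|\nabla u\|^2+k^2\|u\|^2\big)=\re\langle Tu,Zu\rangle\le R\|Tu\|\|\nabla u\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{full}
The space $\cK_1$ is $(k/R)$-admissible. Thus, for $\cL=\cK_1$, Theorems \ref{values} and \ref{vectors} hold with $\gamma=k/R$. If $kR\ge2$, then every eigenfrequency with $\eps=|k_j-k|\le1/(6R)$ satisfies
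\[
|\hat k_j-k_j|\le6\eps(3R\eps)^{2p}.
\]
\end{theorem}
\begin{proof}
Lemma \ref{mor} says that $(k/R)\|Bf\|\le\|f\|$ for $f\in TC_c^\infty(\Omega)$. This set is dense in $\cK_1^\perp$, and $B$ is bounded. The last assertion is Corollary \ref{freq}.
\end{proof}

Neither the exponent in \eqref{est} nor its dependence on $k$ can be improved. The hypotheses of the next lemma hold whenever $kR\ge1$ and $k^2$ lies sufficiently close below an eigenvalue.

\begin{lemma}\label{sharp}
Let $\cL\subset\cK_1$, $kR\ge1$ and $0\le\chi\in C_c^\infty(\Omega)$. Suppose that $\lambda=\lambda_1^+$ has multiplicity $m$, that $t=t_1^+\le k/R$, and that $t_{m+1}^+\ge2t$. Then, for every normalised eigenfunction $\phi$ of $\lambda$,
\[
\hat t_m^+-t\ge c\,t\,(t/k)^{2p}\langle\chi\phi,\phi\rangle^2,
\]
where $c>0$ depends only on $\Omega$, $R$, $\chi$ and $p$.
\end{lemma}
\begin{proof}
The function $(-\Delta-\lambda)^i(\chi\phi)$ is the $i$-fold commutator of $-\Delta$ with $\chi$, applied to $\phi$. This commutator has order at most $i$ and compactly supported coefficients. By interior elliptic estimates the function has norm $O(k^i)$. Hence $h=T^p(\chi\phi)$ has norm $O(k^p)$. As $h\perp\cK_p\supset\cL_p$,
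\[
\delta:=\dist(\phi,\cL_p)\ge|\langle\phi,h\rangle|/\|h\|\ge c'(t/k)^p\langle\chi\phi,\phi\rangle.
\]
We may assume that $\hat t_m^+<\infty$. The span of the first $m$ Ritz vectors has the same dimension as $\cE_m$, so it contains a unit vector $y$ with $\dist(y,\cE_m)\ge\delta$. Since $B=1/t$ on $\cE_m$ and $B\le1/(2t)$ on $\cE_m^\perp$,
\[
1/\hat t_m^+\le\langle By,y\rangle\le(1-\delta^2/2)/t.
\]
Therefore $\hat t_m^+-t\ge t\delta^2/2$.
\end{proof}

\section{Approximation from the boundary}

Now let $d\ge2$, and let $\Omega\subset\{|x|\le R\}$ be a Lipschitz domain with boundary $\Gamma$ and outward normal $n$. The operator $A$ is the Laplacian with boundary condition $\fb u=0$. The condition $\fb$ and a complementary trace $\tau$ are given by one of
\begin{align*}
&\text{(D)}&\fb u&=u|_\Gamma,&\tau u&=-\partial_nu,\\
&\text{(R)}&\fb u&=\partial_nu+\beta u|_\Gamma,&\tau u&=u|_\Gamma,
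\end{align*}
where $\beta\in L^\infty(\Gamma)$ is real. The Neumann condition is $\beta=0$. The constants $C$, $C_0$, $K$ and $k_0\ge1$ depend only on $\Omega$, $R$ and $\beta$. We continue to take $E=k^2\notin\sigma(A)$, and we fix
\[
\gamma=\frac{k}{16R}.
\]

For $u\in\Dom(A)$ we have $\tau u\in L^2(\Gamma)$ and
\begin{equation}\label{trace}
\|u\|_{H^1}^2\le C\big(|\langle Au,u\rangle|+\|u\|^2\big),\qquad\|\tau u\|_\Gamma\le C\big(\|Au\|+\|u\|\big).
\end{equation}
In case (R) this follows from the trace inequality. In case (D) the second estimate is the regularity theorem of Ne\v{c}as; see \cite[Theorem 4.24]{Mc}. Green's formula reads
\begin{equation}\label{green}
\langle Tu,U\rangle-\langle u,(-\Delta-k^2)U\rangle=\langle\tau u,\fb U\rangle_\Gamma\qquad\forall u\in\Dom(A),\ U\in C^\infty(\mathbb{R}^d).
\end{equation}
We denote by $\hat u$ the unitary Fourier transform of the extension of $u$ by zero, and we set $e_\xi(x)=e^{i\xi\cdot x}$.

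\begin{lemma}\label{high}
There is a constant $K$ such that, if $k\ge1$, $u\in\Dom(A)$ and $\|Tu\|\le\frac13k^2\|u\|$, then
\[
\int_{|\xi|>Kk}|\hat u|^2\,d\xi\le\tfrac13\|u\|^2.
\]
In case (D) one may take $K=2$.
\end{lemma}
\begin{proof}
In case (D) the extension belongs to $H^1(\mathbb{R}^d)$, and
\[
\int|\xi|^2|\hat u|^2\,d\xi=\langle Au,u\rangle\le\tfrac43k^2\|u\|^2.
\]
In case (R), \eqref{trace} gives $\|u\|_{H^1}\le Ck\|u\|$. On a Lipschitz domain, extension by zero is bounded from $H^{1/4}(\Omega)$ to $H^{1/4}(\mathbb{R}^d)$; see \cite[Theorems 3.33 and 3.40]{Mc}. By interpolation,
\[
\int|\xi|^{1/2}|\hat u|^2\,d\xi\le C\|u\|^{3/2}\|u\|_{H^1}^{1/2}\le Ck^{1/2}\|u\|^2.
\]
In both cases the result follows from Chebyshev's inequality.
\end{proof}

A function of bounded support cannot have its Fourier transform concentrated near a sphere. The trace bound in the following proof is a form of an estimate of Agmon and H\"ormander \cite{AH}.

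\begin{lemma}\label{shell}
Under the hypotheses of Lemma \ref{high},
\[
\Big(\int_{|\xi|\le Kk}(|\xi|^2-k^2)^2|\hat u|^2\,d\xi\Big)^{1/2}\ge\frac{k}{13R}\|u\|.
\]
\end{lemma}
\begin{proof}
Let $\|u\|=1$. By Plancherel's theorem, $\|\nabla\hat u\|\le R$. The field $\xi/|\xi|$ has non-negative divergence. So, for all $r>0$,
\[
m(r):=\int_{|\xi|=r}|\hat u|^2\,dS=-\int_{|\xi|>r}{\rm div}\Big(|\hat u|^2\frac{\xi}{|\xi|}\Big)d\xi\le2\|\hat u\|\|\nabla\hat u\|\le2R.
\]
By Lemma \ref{high}, $\int_0^{Kk}m\,dr\ge2/3$. Put $h=1/(6R)$ and integrate the inequality
\[
(r-k)^2m(r)\ge h^2m(r)-2R\big(h^2-(r-k)^2\big)_+.
\]
This yields
\[
\int_0^{Kk}(r-k)^2m(r)\,dr\ge\tfrac23h^2-\tfrac83Rh^3=\frac1{162R^2}.
\]
Finally, $|r^2-k^2|\ge k|r-k|$ and $162<13^2$.
\end{proof}

\begin{definition}
A finite-dimensional subspace $X\subset L^2(\Gamma)$ \emph{resolves plane waves} if
\[
\dist_{L^2(\Gamma)}(\fb e_\xi,X)\le k^{-d-1}\quad\text{for all}\quad|\xi|\le Kk.
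\]
\end{definition}

This condition does not refer to eigenfunctions. In particular, $X$ is not required to represent their singularities at corners. We call $\Gamma$ \emph{piecewise $C^{1,\alpha}$}, where $0<\alpha\le1$, if it is covered by finitely many sets, each congruent to the graph of a $C^{1,\alpha}$ function on a closed cube in $\mathbb{R}^{d-1}$.

\begin{lemma}\label{spaces}
For all large $k$ there is a space $X$ which resolves plane waves and has dimension $O(k^{d-1}\log k)$. If $\Gamma$ is piecewise $C^{1,\alpha}$, then there is one of dimension $O(k^{d-1})$.
\end{lemma}
\begin{proof}
It suffices to find a space $Y$, of the stated dimension, which approximates each $e_\xi$ with $|\xi|\le Kk$ to within $k^{-d-3}$, uniformly on $\Gamma$. We then take $X=Y$ in case (D), and $X=\beta Y+n_1Y+\dots+n_dY$ in case (R).

Let $h=(\log k)/k$. Suppose that $|\zeta|\le bk$. On a cube of side $h$ in dimension at most $d$, the Taylor polynomial of $e_\zeta$ of degree less than $q$ has error at most
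\begin{equation}\label{taylor}
(b\sqrt d\log k)^q/q!\le e^{-q}\le k^{-d-4},\quad\text{where}\quad q=\big\lceil(e^2b\sqrt d+d+4)\log k\big\rceil.
\end{equation}
A Lipschitz boundary meets $O(h^{1-d})$ cubes of the grid of side $h$. Take $b=K$, and let $Y$ consist of the restrictions to $\Gamma$ of piecewise polynomials of degree less than $q$ on this grid. Its dimension is $O(h^{1-d}q^d)=O(k^{d-1}\log k)$.

Now let $\Gamma$ be piecewise $C^{1,\alpha}$. Divide the base of each graph $x_d=\varphi(x')$ into cubes of side at most $h$, and assign each point of $\Gamma$ to one of the resulting $O(h^{1-d})$ cells. On a cell, $\varphi$ is an affine function plus a remainder $\psi=O(h^{1+\alpha})$. In the local coordinates, $e_\xi$ is a unimodular constant times
\[
e^{i\zeta\cdot x'}e^{i\xi_d\psi(x')},\quad\text{where}\quad|\zeta|\le bk\quad\text{and}\quad|\xi_d\psi|\le k^{-\alpha/2}
\]
for a fixed $b$ and large $k$. The first factor is approximated by \eqref{taylor}. The second is within $k^{-d-4}$ of a polynomial in $\psi$ of degree less than $m=\lceil2(d+4)/\alpha\rceil$. Let $Y$ be spanned, cell by cell, by the products of $1,\psi,\dots,\psi^{m-1}$ with polynomials in $x'$ of degree less than $q$. The error is at most $3k^{-d-4}$, and the dimension is $O(h^{1-d}q^{d-1}m)=O(k^{d-1})$.
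\end{proof}

The next lemma is a resolvent inequality of the type used in control theory; see for example \cite{BZ}. Here the observation has finite rank, and the boundary need not be smooth.

\begin{lemma}\label{hautus}
There are constants $k_0$ and $C_0$ with the following property. If $k\ge k_0$, $X$ resolves plane waves, and $\Pi_X$ is the orthogonal projection onto $X$, then
\[
\gamma\|u\|\le\|Tu\|+C_0k^{1+d/2}\|\Pi_X\tau u\|_\Gamma\quad\forall u\in\Dom(A).
\]
\end{lemma}
\begin{proof}
For large $k$ we have $\gamma\le k^2/3$, so we may assume that $\|Tu\|\le\frac13k^2\|u\|$. Then $\|\tau u\|_\Gamma\le Ck^2\|u\|$ by \eqref{trace}. Taking $U=e_\xi$ in \eqref{green} gives
\[
(|\xi|^2-k^2)\hat u(\xi)=\widehat{Tu}(\xi)-(2\pi)^{-d/2}\langle\tau u,\fb e_\xi\rangle_\Gamma.
\]
For $|\xi|\le Kk$,
\[
|\langle\tau u,\fb e_\xi\rangle_\Gamma|\le\|\Pi_X\tau u\|_\Gamma\|\fb e_\xi\|_\Gamma+k^{-d-1}\|\tau u\|_\Gamma\le Ck\|\Pi_X\tau u\|_\Gamma+Ck^{1-d}\|u\|.
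\]
Take $L^2$ norms over the ball $|\xi|\le Kk$ and use Lemma \ref{shell}:
\[
\frac k{13R}\|u\|\le\|Tu\|+Ck^{1+d/2}\|\Pi_X\tau u\|_\Gamma+Ck^{1-d/2}\|u\|.
\]
For large $k$ the last term is at most $\big(\frac1{13}-\frac1{16}\big)\frac kR\|u\|$.
\end{proof}

It remains to express the moments \eqref{hankel} through boundary data. We use the standard expansion of a Weyl function; compare \cite[Chapter 2]{BHS}. For real $\lambda\notin\sigma(A)$, \eqref{trace} shows that
\[
\mathcal{P}(\lambda):=\big(\tau(A-\lambda)^{-1}\big)^*:L^2(\Gamma)\to L^2(\Omega)
\]
is bounded. By Green's formula, $v=\mathcal{P}(\lambda)g$ is the solution, in the sense of transposition, of
\[
(\Delta+\lambda)v=0\quad\text{in }\Omega,\qquad\fb v=g\quad\text{on }\Gamma.
\]
Let $W(\lambda)$ be the map $g\mapsto\tau v$. In case (R) this is the Robin-to-Dirichlet map. In case (D) it is minus the Dirichlet-to-Neumann map, which is unbounded on $L^2(\Gamma)$. Only its increments are needed, and these are bounded. Indeed, with $\mathcal{P}=\mathcal{P}(k^2)$ and $z$ small, the resolvent identity gives
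\[
\mathcal{P}(k^2+z)-\mathcal{P}=zB(I-zB)^{-1}\mathcal{P}.
\]
Applying $\tau$ and using $\tau B=\mathcal{P}^*$, we obtain
\[
W(k^2+z)-W(k^2)=\sum_{n\ge0}z^{n+1}\mathcal{P}^*B^n\mathcal{P}.
\]
Let $g_1,\dots,g_N$ be an orthonormal basis of $X$, and define $Gc=\mathcal{P}\sum c_ig_i$. The range $\cL$ of $G$ lies in $\cK_1$, and
\begin{equation}\label{moments}
M_n=\frac{\gamma^n}{(n+1)!}\Big[\big\langle W^{(n+1)}(k^2)g_l,g_i\big\rangle_\Gamma\Big]_{i,l=1}^N.
\end{equation}

\begin{theorem}\label{main}
Let $\Omega\subset\{|x|\le R\}$ be a Lipschitz domain with a Dirichlet, Neumann or Robin condition. Let $k\ge k_0$, $k^2\notin\sigma(A)$ and $\gamma=k/(16R)$. Let $X$ resolve plane waves, and set $N=\dim X$. For any $p\ge1$, form the matrices $H_0,H_1$ of order $pN$ from \eqref{hankel} and \eqref{moments}. Label the numbers $k^2+\gamma/\nu$ given by the pencil \eqref{pencil} outwards from $k^2$ as $\hat\lambda_j^\pm$.
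\begin{enumerate}
\item For every $j$ and either sign, $t_j\le\hat t_j$, and \eqref{est} and \eqref{encl} hold. Every eigenfrequency with $\eps=|k_j-k|\le1/(96R)$ satisfies
\[
|\hat k_j-k_j|\le6\eps(48R\eps)^{2p}.
\]
\item If $c$ solves \eqref{pencil} with $|\nu|\ge2$ and $\langle H_0c,c\rangle=1$, then $u=\gamma BJc/\nu$ satisfies the conclusions of Theorem \ref{vectors} with $\mu=\nu/\gamma$.
\item Suppose that $H_0$ and $H_1$ are known only to within $\eta$ in norm, where
\[
0<\eta\le\big(4pC_0^2k^{d+2}\big)^{-1}.
\]
Then the pencils \eqref{shifted} give $t_j\le\tilde t_j$ for every $j$, and $\tilde t_j-t_j\le10t_j(t_j/\gamma)^{2p}$ whenever $t_j\le\gamma/4$.
\end{enumerate}
One can choose $X$ with $N=O(k^{d-1}\log k)$, and with $N=O(k^{d-1})$ if $\Gamma$ is piecewise $C^{1,\alpha}$.
\end{theorem}
\begin{proof}
For $f\in L^2(\Omega)$ we have $\|G^*f\|=\|\Pi_X\tau Bf\|_\Gamma$. Hence Lemma \ref{hautus}, with $u=Bf$, is \eqref{obs} with $D=C_0k^{1+d/2}$. In particular, $\cL$ is $\gamma$-admissible. Part (1) follows from Theorem \ref{values} and from Corollary \ref{freq} with $\ell=16R$; note that $\gamma\le k^2/3$ gives $k\ell\ge2$. Part (2) is Theorem \ref{vectors}, part (3) is Theorem \ref{inexact}, and the last assertion is Lemma \ref{spaces}.
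\end{proof}

\begin{remark}
The estimates match the $j$th computed value with the $j$th eigenvalue on the same side of $k^2$. This is the sense in which nothing is spurious or missed. It remains meaningful when the error exceeds the spacing of the eigenvalues. Passing from $L^2(\Gamma)$ to $X$ adds no term to the error; it only changes the constant in $\gamma$. By Remark \ref{dimrem} and Weyl's law, admissible spaces of dimension $o(k^{d-1})$ cannot exist for all large $k$.
\end{remark}

\begin{corollary}
Let $\Gamma$ be piecewise $C^{1,\alpha}$, let $k$ be large with $k^2\notin\sigma(A)$, and let $0<\delta<1/2$. One Hermitian pencil of order $O(k^{d-1}\log(1/\delta))$ gives every eigenfrequency in $|k_j-k|\le1/(96R)$, with its multiplicity, to within $\delta/R$.
\end{corollary}
\begin{proof}
The bound in Theorem \ref{main}(1) is at most $4^{-p}/(16R)$ throughout the window.
\end{proof}

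For $p=1$ the error is $O(\eps^3)$, without the term $\eps^2/k$ of \cite{BH}. For $p=2$ it is $O(\eps^5)$. Taking $g=k\eps^2$ in \eqref{vecest}, the computed eigenfunction is then within $O(\eps^3)$, in $L^2(\Omega)$, of the span of the eigenfunctions whose frequencies lie within $O(\eps^2)$ of $\hat k_j$. Thus the orders observed in \cite{BH} are attained, by a different algorithm, in every dimension and without an assumption on spectral concentration.

\section{Examples}

We first indicate how the matrices are obtained. Represent Helmholtz solutions by a layer potential with density $\psi$, so that $\fb v=\mathcal{A}(\lambda)\psi$ and $\tau v=\mathcal{C}(\lambda)\psi$. Choose the representation so that $\mathcal{A}(k^2)$ is invertible. Then $W\mathcal{A}=\mathcal{C}$, and the Taylor coefficients at $k^2$ satisfy
\[
W_n=\Big(\mathcal{C}_n-\sum_{i<n}W_i\mathcal{A}_{n-i}\Big)\mathcal{A}_0^{-1}.
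\]
The operators $\mathcal{A}_n$ and $\mathcal{C}_n$ have explicit kernels, and only $\mathcal{A}_0$ is inverted. No integral over $\Omega$ is required. The eigenfunctions are combinations of the functions $B^i\mathcal{P}g=\mathcal{P}^{(i)}(k^2)g/i!$, which are obtained in the same way. If the boundary equation is discretised with $O(N)$ unknowns, then dense linear algebra costs $O(p^3N^3)$ operations for the whole window.

As in \cite{BH}, we do not analyse the discretisation of this boundary equation. Theorem \ref{main}(3) states the accuracy that it must deliver. That accuracy is absolute, and the moments are large when $k^2$ is close to $\sigma(A)$ or $p$ is large. In floating point arithmetic it would then be natural to replace the Hankel basis of $\cL_p$ by an orthonormal one.

\begin{example}
Let $\Omega=(-1,1)$ with the Dirichlet condition, $\cL=\cK_1$ and $p=1$. The problem splits by parity, and the even part of $W$ is $W(k^2)=k\tan k$. The even Ritz value is
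\[
\hat\lambda=k^2+2W'(k^2)/W''(k^2).
\]
Fix $\eps\in(0,\pi/2)$ and let $k=(m-\frac12)\pi-\eps$, so that $k+\eps$ is an eigenfrequency. As $m\to\infty$,
\[
W'(k^2)=\tfrac12\csc^2\eps+O(k^{-1}),\qquad W''(k^2)=\frac{\csc^2\eps\cot\eps}{2k}+O(k^{-2}).
\]
Hence $\hat\lambda^{1/2}-k\to\tan\eps$. The limiting error is $\tan\eps-\eps=\eps^3/3+O(\eps^5)$, which has the sign and the order given by Theorems \ref{values} and \ref{full}.
\end{example}

\begin{example}
Let $Q$ be a homogeneous second order system with constant coefficients, whose symbol is Hermitian and bounded below by $b^2|\xi|^2$. For $u\in C_c^\infty(\Omega)^r$, differentiating the effect of a dilation on $\langle Qu,u\rangle$ gives
\[
\re\langle Qu,x\cdot\nabla u\rangle=\big(1-\tfrac d2\big)\langle Qu,u\rangle.
\]
With $Z$ as in Lemma \ref{mor}, it follows that
\[
bk\|u\|\|\nabla u\|\le\tfrac12\big(\langle Qu,u\rangle+k^2\|u\|^2\big)=\re\langle(Q-k^2)u,Zu\rangle.
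\]
So $bk\|u\|\le R\|(Q-k^2)u\|$. The $L^2$ solutions of $(Q-k^2)v=0$ therefore form a $(bk/R)$-admissible space, for every self-adjoint realisation of $Q$ with compact resolvent. Theorems \ref{values} and \ref{vectors} then apply to clamped or free homogeneous elastic bodies. They also apply to the vector Laplacian with perfectly conducting boundary conditions, whose spectrum contains that of the Maxwell cavity.
\end{example}

\section{Conclusions}
The root search can be removed from boundary eigenvalue computations without any assumption that the domain is smooth or star-shaped, or that the boundary condition is Dirichlet. The reason is that a function with vanishing Cauchy data cannot be a quasimode of width less than $k/R$. With the constant $16R$ in place of $R$, this remains true when the Cauchy data satisfy the boundary condition and are only tested against a space that resolves plane waves. The resulting method has the exact order $2p+1$ and supplies two-sided enclosures with explicit constants. We have not optimised these constants or tested the method numerically. A wavenumber-explicit analysis of a particular boundary solver, to be combined with Theorem \ref{main}(3), is a separate problem.

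\end{document}
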